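\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teormain}{Main Theorem}
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{remark}[teor]{Remark}
\newtheorem{defi}[teor]{Definition}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\Hd{\mathcal{H}_{d+1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Mating polynomials with Hecke groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullett and Freiberger conjectured that every polynomial of degree $d$ with connected Julia set can be mated with the Hecke group $\Hd$ by a $(d:d)$ holomorphic correspondence. For $d=2$ this is the conjecture of Bullett and Penrose on the modular group.

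We prove the conjecture, in every degree, for all polynomials without an irrationally indifferent fixed point. Nothing is assumed about critical orbits, renormalisation, local connectivity or cycles of higher period. We also prove a converse, and obtain a dynamical bijection between these polynomials, marked by a fixed ray, and the corresponding parabolic rational maps.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rational maps and finitely generated Kleinian groups, the two sides of Sullivan's dictionary, are both examples of holomorphic correspondences: multivalued maps $z\to w$ of the sphere defined by a polynomial relation between $z$ and $w$. A single correspondence can behave as a map on one part of the sphere and as a group on the rest. Bullett and Penrose \cite{BP} found the first such \emph{matings} in a family $\F_a$ of $(2:2)$ correspondences. They conjectured that this family mates the modular group with every quadratic polynomial having connected Julia set.

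Bullett and Freiberger \cite{BF} extended the conjecture to degree $d$. The group is then the Hecke group $\Hd$, generated by the rotation $\rho$ of order $d+1$ of a regular ideal $(d+1)$-gon in $\D$ and the half-turn $\sigma$ about the midpoint of a side. The correspondence is to have the form $\iota\circ Cov_0^Q$, where $\iota$ is a M\"obius involution, $Q$ is a polynomial of degree $d+1$, and $Cov_0^Q$ is the relation $(Q(z)-Q(w))/(z-w)=0$.

The cusp of the group forces a parabolic fixed point on the correspondence, whereas the matching fixed point $\beta$ of the polynomial is usually repelling. This rules out a quasiconformal conjugacy. Bullett and Lomonaco \cite{BL2} changed the model, and proved that every $\F_a$ in the connectedness locus is a mating between the modular group and a parabolic map $z+1/z+A$. In \cite{BL3} they showed that every such map with connected Julia set occurs. With Lyubich and Mukherjee they then proved the parabolic version of the conjecture in all degrees (Theorem \ref{bllm} below).

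The conjecture itself thus comes down to comparing polynomials with parabolic maps. Ha\"issinsky's surgery \cite{Ha} does this when $\beta$ is repelling and lies outside the closure of the postcritical set; see also \cite{BH}. In degree two Petersen and Roesch \cite{PR} completed the comparison, using parameter puzzles and, for indifferent fixed points, the work of Dudko and Lyubich \cite{DL}. In higher degree the strongest result we know is due to Luo, Lyubich and Mukherjee \cite{LLM}. They mate Hecke groups, and many other groups, with polynomials which are either geometrically finite, or finitely renormalisable with all cycles repelling. The limitation persists in recent work on groups with cusps \cite{LMM}.

\begin{defi}\label{mat}
Let $f$ be a polynomial of degree $d$ with connected filled Julia set $K$. A $(d:d)$ correspondence $\F$ is a \emph{mating between $f$ and $\Hd$} if the sphere is partitioned into two completely invariant sets, a simply connected domain $\Omega$ and a compact set $\Lambda=\Lambda_-\cup\Lambda_+$, such that:

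(i) $\Lambda_-\cap\Lambda_+$ is a point, $\Lambda_-$ is backward invariant, $\Lambda_+$ is forward invariant, and $\F|_{\Lambda_-}$ is conformally conjugate to $\F^{-1}|_{\Lambda_+}$;

(ii) the $d$-to-$1$ branch of $\F$ on $\Lambda_-$ is conjugate to $f|_K$ by a homeomorphism which is conformal on the interior;

(iii) $\F|_\Omega$ is conformally conjugate to $\{\sigma\rho^j:1\le j\le d\}$ acting on $\D$.
\end{defi}

Let $\mathcal B_d$ be the class of rational maps of degree $d$ with a distinguished completely invariant, simply connected parabolic basin containing a single critical point, of multiplicity $d-1$. For these maps matings are defined in the same way, with $K$ the complement of the basin and with a hybrid equivalence in (ii).

\begin{teor}[\cite{BLLM}]\label{bllm}
Every map in $\mathcal B_d$ is mated with $\Hd$ by a correspondence $\iota\circ Cov_0^Q$, with $Q$ a polynomial of degree $d+1$.
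\end{teor}

Our main result replaces parabolic maps by polynomials.

\begin{teormain}
Let $d\ge2$. Every polynomial of degree $d$ with connected Julia set and no irrationally indifferent fixed point is mated with $\Hd$ by a correspondence $\iota\circ Cov_0^Q$, with $Q$ a polynomial of degree $d+1$.

Conversely, every mating between $\Hd$ and a map in $\mathcal B_d$ with no irrationally indifferent fixed point is a mating between $\Hd$ and a polynomial.
\end{teormain}

The polynomial may be infinitely renormalisable, may have Cremer or Siegel cycles of higher period, and may have critical orbits which are dense in the Julia set. The point $\beta$ may be parabolic. The polynomials left out lie in the real hypersurface on which some fixed point has multiplier of modulus one.

To state the two results behind the Main Theorem, put
$$B_0(z)=z^d,\qquad B_1(z)=\frac{z^d+\kappa}{1+\kappa z^d},\qquad \kappa=\frac{d-1}{d+1}.$$
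A \emph{marked map of type} $i\in\{0,1\}$ is a pair $(f,\psi)$, where $f$ is a rational map of degree $d$ and $\psi$ is a conformal map from $\D$ onto a Fatou component $\A$, with $f\circ\psi=\psi\circ B_i$. We write $K=\widehat\C\setminus\A$ and $\beta=\lim_{r\to1}\psi(r)$. The maps of type $0$ are the polynomials with connected Julia set, together with a choice of fixed ray. The maps of type $1$ are the members of $\mathcal B_d$. Let $\M_i$ be the set of M\"obius conjugacy classes of marked maps of type $i$ with no irrationally indifferent fixed point.

Section \ref{prelim} collects the tools we need, and Section \ref{dynamics} studies the preimages of small neighbourhoods of $\beta$. In Section \ref{thma} we carry out a surgery which proves:

\begin{teorA}
For every $(f,\psi)\in\M_i$ there are $(f_1,\psi_1)\in\M_{1-i}$ and a homeomorphism $h$ of the sphere which conjugates $f|_K$ to $f_1|_{K_1}$ and sends $\beta$ to $\beta_1$. The map $h$ is conformal on the interior of $K$. It is a uniform limit of quasiconformal maps $h_n$ with $\bar\partial h_n=0$ almost everywhere on $K$.
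\end{teorA}

In Section \ref{thmb} we show that the surgery is canonical:

\begin{teorB}
The surgery defines mutually inverse bijections $\M_0\to\M_1$ and $\M_1\to\M_0$. If $f$ is a polynomial and $\beta$ is repelling, then $h$ is a David homeomorphism with $\bar\partial h=0$ almost everywhere on $K$.
\end{teorB}

The Main Theorem follows by composing the conjugacy of Theorem A with a hybrid equivalence, such as the one given by Theorem \ref{bllm}. For $d=2$ the Main Theorem is already known from \cite{BL2,BL3,PR}, so the new cases have $d\geq3$.

The Beltrami coefficient we use is Ha\"issinsky's. What is new is that we integrate it, and its inverse, with no control of the critical orbits. We use first landings near the preimages of $\beta$, which have bounded degree, to make a test function locally constant where the dilatation is large, at bounded cost in Dirichlet energy. This step is related to the nested disc systems of Cui and Tan \cite{CT}, and the compactness argument follows Ha\"issinsky and Tan \cite{HT}. Both of those papers treat maps with tightly controlled critical orbits. The topological part of the proof adapts ideas of Goldberg and Milnor \cite{GM}, Kiwi \cite{Ki}, and Blokh et al.\ \cite{BFMOT}.

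We do not prove the whole conjecture. For $d\ge3$ it remains open for polynomials with an irrationally indifferent fixed point, apart from cases such as those reached by \cite{Ha}. Remark \ref{gap} explains the obstacle.

\section{Preliminaries}\label{prelim}

From now on $(f,\psi)\in\M_i$ is fixed. The basin $\A$ is completely invariant, and the Julia set $J=\partial\A$ is connected. The critical value $\psi(B_i(0))$ has a single preimage, and we normalise it to be $\infty$. We put
$$Z=f^{-1}(\beta)\setminus\{\beta\}.$$
Standard facts about local dynamics are taken from \cite{Mi}.

\subsection{Periodic rays}

Every invariant Fatou component $U$ is a simply connected attracting or parabolic basin. A Riemann map conjugates $f|_U$ to a Blaschke product of degree at least two. At a repelling periodic point of this Blaschke product on the circle, take a short segment in the linearising coordinate, perpendicular to the circle. We call its image in $U$ a \emph{$U$-ray}. Only its germ matters. By the usual hyperbolic length argument and the snail lemma, every ray lands at a repelling or parabolic periodic point. A fixed ray lands at a point which is repelling or has multiplier $1$.

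For polynomials the next lemma is classical. The proof follows Eremenko and Levin \cite{EL}; see also \cite{Pe}.

\begin{lemma}\label{landing}
Every repelling or parabolic periodic point $b\neq\beta$ is the landing point of an $\A$-ray.
\end{lemma}

\begin{proof}
Pass to an iterate which fixes $b$ and its petals. Let $\zeta$ be the logarithm of a linearising coordinate, or a Fatou coordinate on a repelling petal which meets $\A$, defined for $\re\zeta\le0$. The local inverse $\phi$ is a translation with negative real part. The sets $\A\cap\{\re\zeta=x\}$ have bounded length. In the parabolic case this is because points with large $|\im\zeta|$ converge to $b$.

Let $\mathcal G=-\log|\psi^{-1}|$. Choose $z_0\in\A$ in the chart, put $z_n=\phi^n(z_0)$, and let $O_n$ be the component of $\A\cap\{\re\zeta<0\}$ containing $z_n$. Since $B_i$ is Lipschitz, $\mathcal G(z_n)\ge C^{-n}$ for large $n$.

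Suppose that the $O_n$ are all distinct. Carleman's estimate \cite[Appendix G]{GaM} bounds $\mathcal G(z_n)$ by a constant times $\exp(-\pi\int dx/\theta_n(x))$, where $\theta_n(x)$ is the length of $O_n\cap\{\re\zeta=x\}$ and $x$ runs from $\re\zeta(z_n)+1$ to $-1$. For any $M$ we have $\sum_{j<M}1/\theta_{n+j}\ge cM^2$. Hence $\min_{j<M}\mathcal G(z_{n+j})=O(e^{-c'Mn})$ with $c'$ independent of $M$, a contradiction for large $M$.

So $O_n=O_{n+q}$ for some $n$ and $q\ge1$. Join $z_n$ to $z_{n+q}$ in $O_n$ and apply $\phi^q$ repeatedly. This gives a curve landing at $b$, made of pieces of bounded hyperbolic length in $\A$. Its preimage under $\psi$ therefore converges to a periodic point $\xi$ of $B_i$ on the circle. By Lindel\"of's theorem $\psi$ has non-tangential limit $b$ at $\xi$. Thus $\xi\ne1$, so $\xi$ is repelling, and its ray lands at $b$.
\end{proof}

\subsection{Petals and Fatou coordinates}

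For the topological arguments we turn parabolic basins into attracting ones, as in \cite{BFMOT}. In each invariant parabolic basin $U$ choose a small petal $\Pi_U=\{\re\zeta\ge0\}$, where $\zeta=x+iy$ is an attracting Fatou coordinate. Let $\Pi$ be the union of the closures of these petals. Define $F=f$ outside $\Pi$, and
$$F(x+iy)=1+x/2+i\,2^{-\min(x,1)}y\quad\text{on }\Pi_U.$$
Then $F$ is $f$ precomposed with a homeomorphism supported on $\Pi$. Both maps send $\Pi$ into itself, so sets disjoint from $\Pi$ have the same preimages under $f$ and $F$. Every invariant Fatou component now contains a \emph{sink} of $F$ which attracts all its points. In $\Pi_U$ the sink is $\zeta=2$.

Call a fixed point in $J$ a \emph{source} if it is repelling or has multiplier $1$.

\begin{lemma}\label{source}
Near a source $b$, the iterates of the local inverse of $F$ converge uniformly to $b$, and the fixed point index of $F$ at $b$ is $1$. A backward $F$-orbit contained in $\Pi$ either stays at a sink or converges to a source.
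\end{lemma}

\begin{proof}
For $x\ge3/2$ the map $F^{-1}$ doubles $\zeta-2$. A point with $x<3/2$ and $|y|$ large leaves $\Pi_U$ within two steps, and then follows $f^{-1}$ in a repelling petal. This proves the statements about backward orbits.

Modify $f$ at one parabolic point at a time. A point with $p$ petals has index $p+1$ for $f$. The modification creates $p$ sinks of index $1$ and does not change the Lefschetz number, so it reduces the index to $1$.
\end{proof}

\subsection{Conjugating the two Blaschke products}

The following is a version of the model in \cite{Ha}.

\begin{lemma}\label{model}
There are a locally quasiconformal homeomorphism $H:\D\to\D$ and relatively closed sets $T_0$ and $T_1=H(T_0)$ with the following properties, for $j=0,1$.

(i) $B_j(T_j)\subset T_j$, every $B_j$-orbit enters $T_j$, and the critical value of $B_j$ is interior to $T_j$.

(ii) $H\circ B_0=B_1\circ H$ outside $T_0$.

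(iii) $T_j$ is the union of a compact set and a half-strip $S_j$ with coordinates $t\le-2$, $|s|\le1$. In these coordinates $H$ is the identity, and $B_j(t-1,\pm1)=(t,\pm1)$. Every point of $S_j$ with $|t|$ large has a preimage in $S_j$ whose $t$-coordinate differs from its own by at most $2$.

(iv) The conformal structures on $S_0$ and $S_1$ are given by metrics comparable to $dt^2+ds^2$ and $dt^2+t^2ds^2$ respectively.

(v) $\psi(t,s)\to\beta$ uniformly as $t\to-\infty$ in $S_i$.
\end{lemma}

\begin{proof}
Let $A_0$ be the union of $\{|z|\le1/e\}$ and the points $(t,s)=\exp(-d^t(1-is))$ with $t\le0$, $|s|\le1$.

The attracting Fatou coordinate of $B_1$ which vanishes at $0$ is a branched covering $\D\to\C$ with critical values $0,-1,-2,\dots$. Its inverse branch with $1\mapsto\kappa$ gives a chart $\zeta\in\C\setminus(-\infty,0]$ in which $B_1(\zeta)=\zeta+1$. Let $A_1$ be the complement in this chart of $\{\re\zeta<1/2,\ |\im\zeta|<1/2\}$. Label its sides by $(t,\pm1)=t+1/2\pm i/2$ for $t\le0$. For $t\le-2$ let $s\mapsto(t,s)$ run at constant speed along the arc of $\{|\zeta|=\text{const}\}$ in $A_1$ which joins these two points. This defines $S_0$ and $S_1$, and (iv) holds.

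In type $0$, (v) follows from Lindel\"of's theorem. In type $1$, the local theory gives $\psi\to\beta$ as $\zeta\to\infty$ with $\re\zeta$ or $|\im\zeta|$ large. Vitali's theorem, applied to translates on the upper and lower half-planes, extends this to all of $A_1$. Taking $f=B_1$ shows in particular that $\overline{A_1}$ is a closed Jordan domain which meets the circle only at $1$.

Extend $H:S_0\to S_1$ to a piecewise smooth, locally quasiconformal homeomorphism $A_0\to A_1$ which respects $t$ on the sides. The Jordan domain $A_j'=B_j^{-1}(A_j)$ contains $A_j$, shares with it the sides $t\le-1$, and has $d-1$ further tips on the circle. Define $H$ on $\partial A_0'$, and near the new tips, by lifting. The rest of $A_j'\setminus A_j$ is a piecewise smooth Jordan domain $L_j\Subset\D$ without cusps, so $H$ extends quasiconformally from $L_0$ to $L_1$. Since $B_j$ is unbranched over $\D\setminus A_j$, repeated lifting extends $H$ to $\D$. Take $T_j=A_j\cup\overline{L_j}$.
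\end{proof}

We fix $H$ once and for all, and put $T=\psi(T_i)\cup\{\beta\}$ and $S=\psi(S_i)$. The set $T$ is compact and forward invariant under $f$. It contains a neighbourhood of $\infty$, and $T\cap J=\{\beta\}$.

If a continuum contains $\infty$, its preimage under $f$ or $F$ is connected, because every component of the preimage contains the unique preimage of $\infty$. Hence all iterated preimages of a disc disjoint from $T$ have simply connected components.

\subsection{Distortion and energy}

We write $D(w,r)$ for Euclidean discs and $|A|$ for Euclidean area. The subscript $W$ refers to the hyperbolic metric of a simply connected domain $W$.

\begin{lemma}\label{dist}
Let $g:W'\to W$ be a proper holomorphic map of degree at most $N$ between bounded simply connected domains. The following hold uniformly for fixed $N$.

(i) The components of $g^{-1}(D_W(w,r))$ have hyperbolic diameter bounded in terms of $r$, and the bound tends to $0$ with $r$.

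(ii) Let $W=D(w,2\delta)$, let $g(x)=w$, and let $W''$ be the component of $g^{-1}(D(w,\delta))$ containing $x$. Then $W''$ contains a disc centred at $x$ of radius comparable to $\diam W''$. For $A\subset D(w,\delta)$, the ratio $|g^{-1}(A)\cap W''|/|W''|$ is small if and only if $|A|/\delta^2$ is small.

(iii) If moreover $g=f^n$, $w\in J$, and $\delta$ is small and fixed, then $\diam W''\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Koebe's theorem, since a locally uniform limit of Blaschke products of degree at most $N$ fixing $0$ is a non-constant Blaschke product. If (iii) failed, then by (ii) arbitrarily high iterates would map a disc of definite size centred on $J$ into a disc of radius $\delta$. But such iterates of the disc cover $J$.
\end{proof}

Let $\E(u;A)=\int_A|\nabla u|^2$ and $\E(u)=\E(u;\widehat\C)$. Let $\E_\mu$ be the same energy for the conformal structure of a Beltrami coefficient $\mu$, whose dilatation we denote by $\Dil_\mu$. Thus $\E_\mu(u)=\E(u\circ h^{-1})$ if $h$ is quasiconformal with coefficient $\mu$.

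Suppose that $u=1$ on one continuum and $u=0$ on another. Teichm\"uller's estimate for ring domains has two consequences. If $\E(u)$ is small, one of the continua has small spherical diameter. If $\E(u)$ is bounded and both diameters are bounded below, the distance between the continua is bounded below.

Finally, let $\hat u$ be harmonic on $W$, and let $v$ satisfy $|\nabla v(z)|_W^2\le C\,\E(\hat u;D_W(z,L))$ on $W$. By Fubini's theorem,
\begin{equation}\label{thin}
\E(v;A)\le C\,\sup_{w\in W}\area_W\big(A\cap D_W(w,L)\big)\,\E(\hat u;W).
\end{equation}
Since $|\nabla\hat u|^2$ is subharmonic, this applies to $v=\hat u$.

\section{Dynamics near the marked fixed point}\label{dynamics}

\subsection{Puzzle pieces}

Call a fixed point in $J$ \emph{non-rotating} if it is $\beta$ or the landing point of a fixed $\A$-ray. Such a point is a source. It is the endpoint of an arc in $\A$ which the local inverse of $F$ maps into itself. For $\beta$ in type $1$, this arc is on the real axis of $\Pi_\A$.

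By Lemma \ref{landing} and our hypothesis, every other fixed point in $J$ is the landing point of a cycle of at least two $\A$-rays. Choose one such cycle for each of these \emph{rotating} points.

For each invariant Fatou component $U\ne\A$ choose a cycle of $U$-rays of period two, with landing points $p_1,p_2$. These points are distinct. Otherwise the rays would extend to a Jordan curve in $U\cup\{p_1\}$ with points of $J$, and hence of $\A$, on both sides. Choose an $\A$-ray at $p_1$, and take its image at $p_2$. These also have period two, because $f^2$ fixes the $U$-ray at $p_1$ and preserves the cyclic order of the rays there.

Let $\Gamma$ be the union of the following sets and all their forward images under $F$:
\begin{itemize}
\item the closures of the chosen rays;
\item an arc in $\A$ from $\infty$ to the sink of $\A$;
\item a small closed disc about each sink, mapped into itself by $F$.
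\end{itemize}
Then $\Gamma$ is a connected finite union of discs and curves. It meets $J$ in finitely many repelling or parabolic periodic points, and $\beta\notin\Gamma$. The sets $F^{-n}(\Gamma)$ form an increasing sequence of locally connected continua.

The components of the complement of $F^{-n}(\Gamma)$ are the \emph{pieces} of depth $n$. They are simply connected. If two pieces meet, the deeper one lies inside the other. Let $Y_n$ be the piece of depth $n$ which contains $\beta$.

\begin{prop}\label{shrink}
The continuum $X=\bigcap_n\overline{Y_n}$ is the single point $\beta$.
\end{prop}

\begin{proof}
\textbf{Step 1: $X$ is disjoint from $\Gamma$.}
We have $F(X)\subset X$, and $X$ avoids the interior of $\Gamma$. So $X$ avoids every invariant Fatou component.

At a rotating fixed point $\alpha$ the chosen rays define local sectors, which $F$ permutes without fixing any. The rays are joined to one another in $\Gamma\cap\A$, so $Y_0$ meets at most one sector. If $\alpha\in\overline{Y_1}$, then $Y_0$ meets both a sector and its image, which is impossible.

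For $U\neq\A$, there is a Jordan curve in $\Gamma$ which contains the germs of the four rays at $p_1$ and $p_2$. The map $F$ exchanges the germs of this curve at $p_1$ and $p_2$, and reverses their direction. So near these points it exchanges the two sides of the curve. As $Y_0$ lies on one side, $p_1,p_2\notin\overline{Y_1}$.

Thus $X\cap\Gamma=\emptyset$, and hence $X=\bigcap Y_n$ is a full continuum. Fix $n$ so large that the degree $m$ of $F:Y_{n+1}\to Y_n$ has stabilised, and $\overline{Y_n}\setminus X$ contains no critical or fixed point of $F$. Then $F:Y_{n+1}\setminus X\to Y_n\setminus X$ is a covering of degree $m$.

\textbf{Step 2: backward orbits.}
Let $\Sigma$ be a connected surface, and let $\varphi_j:\Sigma\to Y_0$ be local homeomorphisms with $F\circ\varphi_{j+1}=\varphi_j$. We claim that if $\varphi_j(z)$ tends to a source $b$ for one $z$, then $\varphi_j\to b$ locally uniformly on $\Sigma$.

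By Lemma \ref{source}, the set $\Sigma_b=\{z:\varphi_j(z)\to b\}$ is open for each source $b$, and the convergence on it is locally uniform. Suppose that $z$ lies in none of these sets. By the same lemma, some $\varphi_j$ maps a connected neighbourhood $O$ of $z$ homeomorphically onto a set disjoint from $\Pi$. The later maps are obtained from $\varphi_j$ by applying holomorphic inverse branches of iterates of $f$. These branches omit $\Gamma$, so they form a normal family. If $O$ met some $\Sigma_b$, Vitali's theorem would give $z\in\Sigma_b$. So the complement of $\bigcup_b\Sigma_b$ is open too, and the claim follows by connectedness.

\textbf{Step 3: $X$ contains exactly $m$ fixed points.}
Identify $Y_n$ with $\D$ by a Riemann map. The solutions of $F(z)=sz$, with $0\le s\le1$, stay in a compact subset of $Y_{n+1}$. Otherwise there would be points $z$ and $F(z)$ converging to the same point of the circle. Since $\partial Y_n$ is locally connected, this would give a fixed point on $\partial Y_n$.

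By homotopy invariance of degree, the indices of the fixed points in $Y_{n+1}$ add up to $m$. These points lie in $X$, so they are not in $\Gamma$. They are therefore non-rotating, and each has index $1$.

\textbf{Step 4: conclusion.}
Suppose that $m\ge2$. Let $\pi:\Sigma\to Y_n\setminus X$ be the universal covering of this annulus, with deck group generated by $\tau$. The inverse of $F$ lifts to a map $\varphi:\Sigma\to\Sigma$ with $\tau\varphi=\varphi\tau^m$, and its lifts are the maps $\varphi\tau^j$, $j\in\Z$.

Each of the $m$ fixed points in $X$ has an invariant arc in $\A$, and so in $Y_n\setminus X$. A lift of this arc is mapped into itself by some $\varphi\tau^j$. Translating the lift by $\tau$ changes $j$ by $m-1$. Hence arcs landing at two different fixed points have lifts which are invariant under the same map $\varphi\tau^j$. This contradicts Step 2, applied to the maps $\pi\circ(\varphi\tau^j)^l$, $l\geq0$.

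So $m=1$. Apply Step 2 to the iterates of $F^{-1}:Y_n\to Y_{n+1}$. They converge to $\beta$ uniformly on $X$ and map $X$ onto itself, so $X=\{\beta\}$.
\end{proof}

\begin{remark}\label{gap}
This is the only place where the absence of irrationally indifferent fixed points is essential. It would be enough that $X$ contains none. The proposition would fail if $\beta$ lay on the boundary of a Siegel disc, and we know of no theorem which excludes this for all polynomials of degree at least three. The a priori bounds which control such boundaries are available in degree two \cite{DL} and for a special class in higher degree \cite{DLZ}.
\end{remark}

\subsection{Preimages of small neighbourhoods}

Fix a large $n_0$ and put
$$V_k=Y_{n_0+k},\qquad V_k'=F^{-1}(V_k)\setminus V_{k+1},\qquad E_k=\bigcup_{n\ge0}f^{-n}(V_k').$$
Then $F:V_{k+1}\to V_k$ is a homeomorphism. The set $V_k'$ consists of one piece around each point of $Z$. It shrinks to $Z$ as $k\to\infty$, and is disjoint from $\Pi\cup T$.

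A \emph{pullback} of $V_k'$ with \emph{time} $n$ is a component $W$ of $f^{-n}(V_k')$. Its \emph{degree} is that of $f^n|_W$. Pullbacks are pieces, so any two are nested or disjoint. They avoid $T$, and so lie in a fixed bounded set.

Each component $W$ of $E_k$ is a pullback, whose time $n$ is the first landing time of its points in $V_k'$. The sets $W,f(W),\dots,f^{n-1}(W)$ are disjoint, since an inclusion between two of them would give an earlier landing. Each critical point lies in at most one of them, so
\begin{equation}\label{first}
\text{every component of $E_k$ has degree at most } N_1=2^{2d-2}.
\end{equation}

\begin{lemma}\label{large}
There are $\delta>0$ and $N$ with the following property. For all large $k$ and all $y\in(J\cap V_k')\setminus Z$ there is $j>k$ such that $D(f^j(y),2\delta)$ is disjoint from $T$, and the component $B$ of its preimage under $f^j$ containing $y$ satisfies
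$$B\subset V_k',\qquad \deg(f^j|_B)\le N,\qquad f^l(B)\cap V_k'=\emptyset\ \text{ for }0<l<j.$$
\end{lemma}

\begin{proof}
The compact set $\Gamma^+=F^{-n_0}(\Gamma)\cup\Pi\cup T$ is forward invariant under $f$. It meets $J$ in a finite set $\mathcal C$, disjoint from $Z$, whose points eventually map to repelling or parabolic cycles. As $n_0$ is large, $V_0\cap\mathcal C=\{\beta\}$. Hence $y'=f^{k+1}(y)$ lies in $V_0\setminus\mathcal C$.

Fix a small $\eta>0$. The orbit of $y'$ cannot stay within $\eta$ of $\mathcal C$ forever. Indeed it would then follow an orbit in $\mathcal C$ without landing on it, and a point of $J$ close to a repelling or parabolic cycle, but not on it, must move away. Let $w=f^q(y')$ be the first point of the orbit at distance at least $\eta$ from $\mathcal C$. If $\delta$ is small enough in terms of $\eta$, then $D(w,2\delta)$ is disjoint from $\Gamma^+$.

Pull this disc back along the orbit to $y'$. With the exception of a bounded number of steps, this is done by the local inverse along a cycle in $\mathcal C$, inside a linearisation domain or a repelling petal. So the degree is bounded, and for small $\delta$ the successive preimages stay within $2\eta$ of $\mathcal C$.

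The preimage containing $y'$ avoids $\Gamma^+$, so it lies in $V_0\setminus\Pi$. Pulling it back $k+1$ more times, to $y$, multiplies the degree by at most $d$ and gives a subset $B$ of $V_k'$. Take $j=k+1+q$. The intermediate images of $B$ lie in $V_0$ or within $2\eta$ of $\mathcal C$, so they miss $V_k'$ when $k$ is large.
\end{proof}

Combining this with (\ref{first}) gives the following fact, which we use repeatedly.

\begin{quote}
$(*)$ Let $x\in J$ first land in $V_k'$ at time $n$, at a point not in $Z$. Then there is a time $n'>n+k$, no later than its next visit to $V_k'$, such that $D(f^{n'}(x),2\delta)$ is disjoint from $T$ and pulls back to $x$ with degree at most $NN_1$.
\end{quote}

\begin{prop}\label{small}
Let $\epsilon_k$ be the supremum of the diameters of the pullbacks of $V_k'$. Then $\epsilon_k\to0$ and $|E_k|\to0$.
\end{prop}

\begin{proof}
Let $0<\epsilon<\delta$. Choose a large $l$ such that Lemma \ref{dist}(iii), for degree $NN_1$, gives diameters below $\epsilon$ at all times beyond $l$. By (\ref{first}) and Lemma \ref{dist}(i), we may choose $k>l$ so that the preimages of $V_k'$ under the first landing maps to $V_l'$ have components of diameter below $\epsilon$.

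We show by induction on the time $m$ that every pullback $W$ of $V_k'$ has diameter below $\epsilon$. Take $x\in W$ with $f^m(x)\in Z$, and let $n\le m$ be its first landing time in $V_l'$. If $n=m$, the choice of $k$ applies. Otherwise $f^n(x)\notin Z$, and $(*)$ gives a time $n'$ with $l<n'\le m$. By induction $f^{n'}(W)\subset D(f^{n'}(x),\delta)$, and the choice of $l$ applies. Thus $\epsilon_k\to0$.

The sets $E_k$ decrease. Their intersection consists of countably many preimages of $Z$ and of the points $x$ whose orbits accumulate on $Z$. Such points $x$ lie in $J$ and satisfy $(*)$ for every large $k$. By compactness, $\A$ occupies a definite proportion of every disc of radius $\delta$ centred on $J$. By Lemma \ref{dist}(ii) and (iii), $x$ is not a density point of $J$. Hence $\bigcap E_k$ has area zero.
\end{proof}

Call a pullback $W$ of $V_k'$ \emph{admissible} if its degree is at most $N_2=dN_1$. If $W$ has time $n$, its \emph{children} are the components of $W\cap f^{-n-1}(E_k)$. They are the maximal pullbacks of later time inside $W$. By (\ref{first}), \emph{a child which contains no critical point of $f^n$ is admissible}.

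\begin{prop}\label{children}
There is a sequence $\eta_k\to0$ with the following property. If $W$ is an admissible pullback of $V_k'$, then every child of $W$ has hyperbolic diameter at most $\eta_k$ in $W$, and the union $\mathcal R$ of the children has hyperbolic area at most $\eta_k$ in every disc $D_W(w,1)$.
\end{prop}

\begin{proof}
Let $W$ have time $n$, and let $W'$ be a child with time $m$. Take $x\in W'$ with $f^m(x)\in Z$, and apply Lemma \ref{large} to $y=f^n(x)$. We obtain a time $n'=n+j\le m$ and a domain $B'\subset W$ containing $x$, which $f^{n'}$ maps onto $D(f^{n'}(x),2\delta)$ with degree at most $NN_2$.

The set $f^{n'}(W')$ is a pullback, so it has diameter at most $\epsilon_k$. By Lemma \ref{dist}(i), $W'$ has small hyperbolic diameter in $B'$, and hence in $W$.

The last property in Lemma \ref{large} gives $f^{n'}(\mathcal R\cap B')\subset E_k$, and $|E_k|$ is small. By Lemma \ref{dist}(ii), every $z\in W'$ is the centre of a Euclidean disc, of radius at most $\frac12\dist(z,\partial W)$, in which $\mathcal R$ has small relative area. All these bounds are uniform and tend to $0$ as $k\to\infty$.

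By Besicovitch's theorem, $\mathcal R\cap D_W(w,1)$ is covered by such discs with bounded overlap. They lie in a hyperbolic disc about $w$ of bounded radius, on which the hyperbolic density is comparable to a constant. The area estimate follows.
\end{proof}

\section{Proof of Theorem A}\label{thma}

Let $G:\A\to\D$ be $H\circ\psi^{-1}$ in type $0$, and $H^{-1}\circ\psi^{-1}$ in type $1$. Let $\mu$ be the Beltrami coefficient of $G$ on $\A$, and $0$ on $K$. Let $\mu_n$ equal $\mu$ where $\Dil_\mu\le n$, and $0$ elsewhere. By Lemma \ref{model}(ii), $f^*\mu=\mu$ and $f^*\mu_n=\mu_n$ outside $T$.

For any neighbourhoods $O$ of $\beta$ and $V''$ of $Z$,
\begin{equation}\label{bounded}
\Dil_\mu\ \text{ is bounded outside }\ (T\cap O)\cup\bigcup_{n\ge0}f^{-n}(V'').
\end{equation}
Indeed, the dilatation at a point of $\A\setminus T$ equals the dilatation at its first entry to $T$. If this is large, the entry point is close to $\beta$. Its preimage near $\beta$ then lies in $T$, by Lemma \ref{model}(iii), so the previous point of the orbit is close to $Z$.

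\subsection{Flattening test functions}

A \emph{test function} is a continuous real function in $W^{1,2}(\widehat\C)$.

\begin{prop}\label{flat}
There is a constant $C$ such that, for every large $k$, some neighbourhood $V''\subset V_k'$ of $Z$ has the following property. For every test function $u$ there is a test function $\tilde u$ such that:

(i) $\tilde u=u$ outside $E_k$, and $\tilde u(W)\subset u(\overline W)$ for each component $W$ of $E_k$;

(ii) $\tilde u$ is locally constant on $\bigcup_{n\ge0}f^{-n}(V'')$;

(iii) $\E(\tilde u-u)\le C\,\E(u;E_k)$.
\end{prop}

\begin{proof}
Throughout, $C$ and $L$ denote constants which depend only on $N_2$.

\textbf{Step 1: one domain.}
Let $W$ be admissible, with time $n$. Mark the critical points of $f^n|_W$ and the points of $W\cap f^{-n}(Z)$. There are at most $2N_2$ marked points. By merging discs which come too close, we can cover their hyperbolic $2$-neighbourhood by discs $D_W(a_j,r_j)$ with $r_j\le L$, such that the discs $D_W(a_j,r_j+1)$ are disjoint. Let $\chi_j$ be the $1$-Lipschitz cutoff which is $1$ on the smaller disc and $0$ outside the larger one.

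Let $\hat u$ be the harmonic function on $W$ with the boundary values of $u$, and put
$$u^W=\hat u-\sum_j\chi_j\,(\hat u-\hat u(a_j)).$$
This function is constant on the $2$-neighbourhood of each marked point. It takes values in $u(\overline W)$, and $u^W-u\in W_0^{1,2}(W)$. Interior estimates for harmonic functions give
$$|\nabla u^W(z)|_W^2\le C\,\E(\hat u;D_W(z,2L+3)).$$
Let $\mathcal R$ be the union of the children of $W$. By (\ref{thin}), Dirichlet's principle and Proposition \ref{children}, for large $k$ we have
\begin{equation}\label{contract}
\E(u^W;W)\le C\,\E(u;W),\qquad \E(u^W;\mathcal R)\le C\eta_k\,\E(u;W)\le\tfrac12\E(u;W).
\end{equation}
We also take $\eta_k<1$. The oscillation of $u^W$ on each child is then at most $C\,\E(u;W)^{1/2}$.

By the estimates of Beurling and Koebe, $|u^W(z)-u(z)|$ tends to $0$ with $\dist(z,\partial W)$, at a rate which depends only on the modulus of continuity of $u$. So replacing $u$ by $u^W$ simultaneously in any family of disjoint admissible domains yields a test function.

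\textbf{Step 2: iteration.}
The domains of generation $0$ are the components of $E_k$. The domains of generation $r+1$ are the children of domains of generation $r$ which contain no marked point of their parent. All of them are admissible.

Put $u_0=u$, and obtain $u_{r+1}$ from $u_r$ by applying Step 1 in every domain of generation $r$. Let $e_r$ be the energy of $u_r$ on the union of these domains. By (\ref{contract}),
$$e_r\le2^{-r}\E(u;E_k),\qquad \E(u_{r+1}-u_r)\le Ce_r,$$
and for $r\ge1$ we have $\sup|u_{r+1}-u_r|\le Ce_{r-1}^{1/2}$. So $u_r$ converges, uniformly and in energy, to a test function $\tilde u$ satisfying (i) and (iii).

\textbf{Step 3: property (ii).}
By Lemma \ref{dist}(i) we can choose $V''$ so that, for every admissible $W$ with time $n$, the set $W\cap f^{-n}(V'')$ lies in the $1$-neighbourhood of the marked points.

Let $W$ have generation $r$. A child which meets this $1$-neighbourhood lies in the $2$-neighbourhood of a marked point. There $u_{r+1}$ is constant, so it is never changed again on that child. Hence $\tilde u$ is locally constant on the $1$-neighbourhood, and is constant on every child which contains a marked point.

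Now suppose that $f^m(x)\in V''$. The pullbacks of $V_k'$ which contain $x$ and have time at most $m$ form a chain $W_0\supset\dots\supset W_r$, each a child of the one before. If some $W_j$ contains a marked point of $W_{j-1}$, then $\tilde u$ is constant on the first such $W_j$. Otherwise $W_r$ has generation $r$ and time $m$, and $x$ is within distance $1$ of one of its marked points. In both cases $\tilde u$ is constant near $x$.
\end{proof}

Since $E_k\cap T=\emptyset$, Proposition \ref{flat} and (\ref{bounded}) give a constant $C_k$ such that, for all $u$ and $n$,
\begin{equation}\label{cost}
\E_{\mu_n}(\tilde u)\le \E_{\mu_n}(u;T)+C_k\,\E(u;\widehat\C\setminus T).
\end{equation}

\subsection{Test functions at every point}

\begin{lemma}\label{atbeta}
There are test functions $u_M$, equal to $1$ near $\beta$ and with supports shrinking to $\beta$, for which $\E_\mu(u_M;T)+\E(u_M;\widehat\C\setminus T)$ is bounded.
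\end{lemma}

\begin{proof}
Choose a local coordinate at $\beta$ in which $f(z)=\lambda z$ or $f(z)=z+z^{p+1}+O(z^{2p+1})$. Put $\ell=-\log|z|/\log|\lambda|$ in the first case, and $\ell=1/(p|z|^p)$ in the second.

The two sides of $S$ are smooth invariant curves converging to $\beta$. Along them $\ell(t,\pm1)=|t|+O(\log|t|)$, with bounded derivative in $t$. In the parabolic case this holds because, in the coordinate $\omega=-1/(pz^p)$, the map is $\omega+1+O(1/\omega)$ and its derivative is $1+O(1/\omega^2)$.

Redefine $\ell$ inside $S$ by interpolating linearly in $s$. There $\partial_t\ell=O(1)$ and $\partial_s\ell=O(\log|t|)$. Let
$$u_M=\min(1,\max(0,\ell/M-1)).$$
Outside $S$ the energy of $u_M$ is $O(1/M)$ in the repelling case and $O(1)$ in the parabolic case. On $S$ the structure $\mu$ is that of $S_{1-i}$, and $\nabla u_M$ is supported where $|t|\asymp M$. By Lemma \ref{model}(iv), the energy there is $O(1)$ for $S_1$ and $O(M^{-1}\log^2M)$ for $S_0$.
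\end{proof}

Call a point $x$ \emph{good} if there is $C_x$ such that every neighbourhood of $x$ supports a test function $u$, equal to $1$ near $x$, with $\limsup_n\E_{\mu_n}(u)\le C_x$.

\begin{prop}\label{good}
Every point of the sphere is good.
\end{prop}

\begin{proof}
Points outside $J$ are good, since $\Dil_\mu$ is locally bounded there. If $x\notin T$ and $f(x)$ is good, then $x$ is good: compose with $f$ near $x$. So it is enough to consider the following two kinds of point in $J$. Every other point of $J$ is mapped to one of the first kind, without visiting $T$ on the way.

\textbf{Case 1: $x\notin E_l$ for some $l$.} This includes $x=\beta$.

We may take $l$ large. Fix a large $k$ with $\overline{V_k'}\subset V_l'$. A component $W'$ of $E_k$ lies in a component $W$ of $E_l$. Either it lies in a child of $W$, or the landing map of $W$ sends it into $V_k'$. By Proposition \ref{children} and Lemma \ref{dist}(i), its hyperbolic diameter in $W$ is bounded. Since $x\notin W$, Koebe's theorem gives
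$$\diam W'\le C\dist(x,W').$$
Suppose that $u=1$ on $D(x,r_1)$ and $u=0$ outside $D(x,r_2)$. By Proposition \ref{flat}(i), $\tilde u=1$ on $D(x,r_1/(C+1))$ and $\tilde u=0$ outside $D(x,(C+1)r_2)$.

If $x\ne\beta$, take for $u$ the radial cutoff between $D(x,r)$ and $D(x,2r)$, whose energy does not depend on $r$. If $x=\beta$, take $u=u_M$, and note that $\E_{\mu_n}(u_M;T)=\E_\mu(u_M;T)$ for large $n$. In both cases (\ref{cost}) shows that $x$ is good.

\textbf{Case 2: the orbit of $x$ accumulates on $Z$.}

Fix a large $k$ with $\epsilon_k<\delta/10$. Suppose that $D(w,2\delta)$ is disjoint from $T$, and apply Proposition \ref{flat} to the radial cutoff between $D(w,\delta/3)$ and $D(w,2\delta/3)$. The resulting function $u_w$ equals $1$ near $w$ and has compact support in $D(w,\delta)$. By (\ref{cost}), $\E_{\mu_n}(u_w)$ is bounded independently of $w$ and $n$.

By $(*)$ there are arbitrarily large times $m$ at which such a disc, with $w=f^m(x)$, pulls back to $x$ with degree at most $NN_1$. Its preimages avoid $T$, so $f^m$ preserves $\mu_n$ on them. Define $u=u_w\circ f^m$ on the component of $f^{-m}(D(w,\delta))$ containing $x$, and $u=0$ elsewhere. Then $\E_{\mu_n}(u)\le NN_1\,\E_{\mu_n}(u_w)$. By Lemma \ref{dist}(iii) the supports shrink to $x$.
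\end{proof}

\subsection{Proof of Theorem A}

Let $h_n$ be the quasiconformal map with coefficient $\mu_n$ which fixes three chosen points of $\A$.

\textbf{Step 1: equicontinuity.}
Let $O$ be a small disc about a point $x$. By Proposition \ref{good} we can find $M$ test functions supported in $O$, each equal to $1$ near $x$ and on the support of the next. Their average $u$ equals $1$ on a smaller disc $O'$ about $x$, and $\limsup_n\E_{\mu_n}(u)\le C_x/M$.

The continuum $h_n(\widehat\C\setminus O)$ contains two of the chosen points. Hence $h_n(O')$ has small diameter when $M$ and $n$ are large. So the sequence $h_n$ is equicontinuous, and a subsequence converges uniformly to a continuous surjection $h$.

\textbf{Step 2: injectivity.}
On each compact subset of $\A$ we have $\mu_n=\mu$ for large $n$, and $h$ is not constant on $\A$. So $h$ is injective on $\A$, and $h\circ G^{-1}$ is conformal.

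Let $x$ be a point near which $h$ is not constant, and let $x'\ne x$. Take a small disc $O\ni x$ which does not contain $x'$, and take $u$ and $O'$ as in Step 1. The diameters of $h_n(O')$ and $h_n(\widehat\C\setminus O)$ are bounded below, and $\E_{\mu_n}(u)$ is bounded. So the distance between these sets is bounded below, and $h(x)\ne h(x')$.

This applies to every $x\in\overline\A$. On a component of the interior of $K$ the map $h$ is holomorphic. It is not constant there, since the boundary of the component lies in $\overline\A$. So the argument applies to every $x$. Thus $h$ is a homeomorphism, and it is conformal on the interior of $K$.

\textbf{Step 3: the new map.}
Let $\tilde f=G^{-1}\circ B_{1-i}\circ G$ on $\A$, and $\tilde f=f$ on $K$. Then $\tilde f=f$ outside $T$, and $\tilde f(T)\subset T$. Put
$$f_1=h\circ\tilde f\circ h^{-1},\qquad \psi_1=h\circ G^{-1}.$$
The map $f_1$ is holomorphic on $h(\A)$, where $\psi_1$ conjugates $B_{1-i}$ to it. Outside $h(T)$ it is a locally uniform limit of the holomorphic maps $h_n\circ f\circ h_n^{-1}$. So $f_1$ is holomorphic except possibly at $h(\beta)$. Being finite-to-one, it is a rational map, and its degree is $d$.

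The invariant domain $h(\A)$ lies in the Fatou set of $f_1$. Its boundary $h(J)$ lies in the Julia set, because every relatively open non-empty subset of $J$ eventually covers $J$ under $f$. Hence $(f_1,\psi_1)$ is a marked map of type $1-i$. By Lemma \ref{model}(v), its marked point is $h(\beta)$.

The marked point is repelling or parabolic. At every other fixed point in $K$, the map $h$ is a local conjugacy. Irrationally indifferent fixed points are recognised topologically: they are neither attracting nor repelling, and all iterates have index $1$ there. So $(f_1,\psi_1)\in\M_{1-i}$. \qed

\section{Proof of Theorem B}\label{thmb}

\subsection{The two surgeries are mutually inverse}

Let $h$ be any limit obtained in Section \ref{thma} from $(f,\psi)$, with result $(f_1,\psi_1)$. Let $h'$ be any limit obtained from $(f_1,\psi_1)$, with result $(f_2,\psi_2)$. Put $\Xi=h'\circ h$. Then $\psi_2=\Xi\circ\psi$, so $\Xi$ is conformal on $\A$.

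We shall show that $\Xi$ is a M\"obius transformation. It then conjugates $(f,\psi)$ to $(f_2,\psi_2)$. Since this holds for both types and all choices of limits, the two surgeries are well defined on conjugacy classes and are inverse to each other.

Call a test function \emph{flat} if it is constant near $\beta$ and locally constant on $\bigcup f^{-n}(V'')$, for some neighbourhood $V''$ of $Z$ disjoint from $T$. If $u$ is flat, (\ref{bounded}) gives $\E_{\mu_n}(u)=\E_\mu(u)<\infty$ for large $n$. Along our subsequence $u\circ h_n^{-1}\to u\circ h^{-1}$ uniformly. By lower semicontinuity of energy, $u\circ h^{-1}$ is a test function and $\E(u\circ h^{-1})\le\E_\mu(u)$.

The contributions of $h(\A)$ and $\A$ to the two sides are equal, because $h$ has coefficient $\mu$ on $\A$. Hence
$$\E(u\circ h^{-1};h(K))\le\E(u;K).$$
The sets $f^{-n}(V'')$ and $\tilde f^{-n}(V'')$ coincide, so $u\circ h^{-1}$ is flat for $(f_1,\psi_1)$. Apply the same inequality to $h'$, and use the conformality of $\Xi$ on $\A$. This gives
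\begin{equation}\label{energy}
\E(u\circ\Xi^{-1})\le\E(u)
\end{equation}
for every flat $u$.

Now let $u$ be any smooth function which is constant near $\beta$. For large $k$ the functions $\tilde u$ of Proposition \ref{flat} are flat. They converge to $u$ uniformly, since $\epsilon_k\to0$, and in energy, since $|E_k|\to0$. So (\ref{energy}) holds for $u$.

It follows that $\Xi$ does not decrease the modulus of any ring domain whose closure avoids $\beta$. By the ring characterisation of quasiconformality \cite[Section I.7]{LV}, $\Xi$ is conformal away from $\beta$. Hence it is a M\"obius transformation.

\subsection{The David estimate}

Let $f$ be a polynomial with $\beta$ repelling. By Lemma \ref{model}(iv), the dilatation on $S$ is $O(|t|)$. The argument for (\ref{bounded}) then gives a constant $C$ such that
$$\{\Dil_\mu>Ck\}\subset V_k\cup E_k\qquad(k\ge1).$$
The area of $V_k$ decays exponentially.

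The hyperbolic diameter of $V_{k+m}$ in $V_k$ does not depend on $k$, and tends to $0$ as $m\to\infty$. Let $W$ be a component of $E_k$ with time $n$. The set $E_{k+m}\cap W$ lies in the union of the children of $W$ and $f^{-n}(V'_{k+m})$. By Proposition \ref{children} and Lemma \ref{dist}(i), this union has small hyperbolic area in every unit hyperbolic disc of $W$, when $k$ and $m$ are large.

Apply (\ref{thin}) with $v=\hat u=\re z$, and sum over $W$. For a fixed large $m$ and all large $k$ we obtain $|E_{k+m}|\le\frac12|E_k|$. Therefore
$$|\{\Dil_\mu>k\}|\le C'e^{-ck}.$$
By David's theorem \cite{Da}, under this condition the normalised solutions $h_n$ of the truncated equations converge to a homeomorphism in $W^{1,1}_{loc}$ with Beltrami coefficient $\mu$. Thus $h$ is a David homeomorphism, and $\bar\partial h=0$ almost everywhere on $K$. \qed

\end{document}
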